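\documentclass[11pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\OPT{\mathrm{OPT}}
\def\ALG{\mathrm{ALG}}

\begin{document}

\title{Dynamic Matching Markets with Random Departures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents enter a market one at a time, stay for a random number of periods, and can be matched in pairs during their stay. An adversary chooses the match values, and the graph need not be bipartite. The planner hears of a departure only in the last period in which she can act on it. For lifetimes with non-decreasing hazard rate, Ashlagi, Burq, Jaillet and Saberi placed the best competitive ratio between $1/8$ and $1/2$ and asked for this gap to be closed.

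We improve both ends. Our algorithm runs in polynomial time and has ratio $(3-\sqrt5)/4>0.19$. It values the waiting agents through an assignment problem in which every seller has infinitely many slots of geometrically decreasing worth. Deleting the top slots merely rescales this problem, and that identity replaces the monotone prices of earlier analyses.

For geometric lifetimes with a long mean, we show that no algorithm has ratio above $1/(2+2\ln 2)<0.296$. Random departures are therefore strictly harder than fixed deadlines. If the adversary may react to past departures, our guarantee still holds and the upper bound drops to $1/4$.
\end{abstract}

\section{Introduction}

A platform that pools rides or arranges kidney exchanges gains from keeping agents in the market, because a better partner may arrive. It does not control how long they stay. An agent who is held for a valuable match may leave before that match is made.

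Ashlagi, Burq, Jaillet and Saberi \cite{ABJS} studied this tension with adversarial match values on a general graph. They obtained a competitive ratio of $1/4$ when all agents stay for the same length of time. When lifetimes are drawn independently from a distribution with non-decreasing hazard rate, they obtained $1/8$. Their upper bound was $1/2$, and they left both gaps open. This paper is about the second gap. To our knowledge, the bounds $1/8$ and $1/2$ have not been improved in this setting.

The ratio $1/8$ is a product of three factors of $1/2$. The first is lost in solving a two-sided market of buyers and sellers online. The second is lost because the buyer reserved for a seller may leave first. The third is lost in turning the two-sided solution into a matching. Recent algorithms for online matching with free disposal improve the first factor, but cannot raise it above $1-1/e$. This route therefore stays below $(1-1/e)/4<0.159$.

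\subsection*{Main contributions}

We give an algorithm, \emph{Discounted Ladders}, that treats the first two losses together. It is $(3-\sqrt5)/2\approx0.382$-competitive on the two-sided markets of \cite{ABJS}, and $(3-\sqrt5)/4\approx0.191$-competitive on arbitrary graphs (Theorem~\ref{th:main}). These guarantees hold for every distribution with non-decreasing hazard rate. They hold even when the adversary chooses values after seeing earlier departures.

The algorithm makes no reservations. It values the current market as if each seller could take many buyers, the first at full value, the second at a fraction $\lambda$ of her value, the third at a fraction $\lambda^2$, and so on. When a seller is about to leave, the algorithm maximizes the value collected now plus $\lambda$ times the value of the market that remains.

The lower slots serve two purposes. They give credit for spare buyers, who become useful when other buyers leave. They also limit the harm that future arrivals can do. If the top slots of all sellers go to future buyers, what is left is the same assignment problem multiplied by $\lambda$. Hence a buyer's marginal value is determined up to the factor $\lambda$ whatever the future holds. The analysis uses no dual prices. This matters because prices fall when buyers leave, whereas the analysis of \cite{ABJS} needs them to rise.

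We then prove two upper bounds for geometric lifetimes (Theorem~\ref{th:upper}). The first is $1/(2+2\ln2)\approx0.2953$, for values fixed in advance. It lies below the ratio $0.3$ that is attainable with fixed deadlines (Corollary~\ref{cor:sep}). The second is $1/4$, for an adversary who observes departures. The results are summarized below.

\begin{center}
\begin{tabular}{lccc}
\hline
 & algorithm & upper bound & gap\\
\hline
Previous work \cite{ABJS,merged} & $0.125$ & $0.5$ & $4$\\
This paper, oblivious adversary & $0.1909$ & $0.2954$ & $1.55$\\
This paper, adaptive adversary & $0.1909$ & $0.25$ & $1.31$\\
\hline
\end{tabular}
\end{center}

We do not determine the optimal ratio. We come closer to it when the hazard rate may fall with age by a large factor $\kappa$. On two-sided markets, the optimal ratio over such distributions lies between $1/(\kappa+2)$ and $1/(\kappa+1)$, and our algorithm attains the former (Theorem~\ref{th:kappa}).

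\subsection*{Related literature}

The model is that of \cite{ABJS} and of its merged version \cite{merged}. We take two devices from those papers: the buyer and seller copies of each agent, and the coin that is passed along paths to produce a matching.

Online bipartite matching begins with Karp, Vazirani and Vazirani \cite{KVV}. Feldman et al.\ \cite{FKMMP} introduced edge weights with free disposal. The greedy ratio $1/2$ for that problem was beaten by Fahrbach et al.\ \cite{FHTZ}, and later work \cite{BC,FH} has reached $0.6$. These algorithms assign each buyer on arrival and do not provide for her early departure. Fully online matching \cite{HKTWZZ,HTWZ} allows arbitrary departures, but has no edge weights.

Our selection rule belongs to a family used in packet scheduling with deadlines, where one maximizes the immediate gain plus a discounted value of the remaining plan \cite{EW,VCJS}. The analysis of Vesel\'y et al.\ \cite{VCJS} combines the adversary's schedule with one discounted backup plan. That idea suggested our potential, which has infinitely many backup levels so as to be self-similar. Tracking the offline optimum for every possible continuation is the work function method \cite{KP}.

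Random departures have mostly been studied together with random arrivals. Akbarpour, Li and Oveis Gharan \cite{ALO} quantify the value of knowing who is about to leave. Collina et al.\ \cite{CILLN} and Aouad and Sar\i ta\c{c} \cite{AS} treat weighted markets with Poisson arrivals and unannounced departures. Their algorithms rely on known arrival rates, which our planner does not have.

\section{Model}

Agent $i\in\{1,\dots,T\}$ arrives in period $i$. Her lifetime $d_i$ is drawn independently from a known distribution $\mathcal D$ on $\{0,1,2,\dots\}$. She is \emph{alive} in periods $i,\dots,i+d_i$ and \emph{critical} in the last of them. For ages $m$ with $\P[d_i\ge m]>0$, write
\[
h(m)=\P[d_i=m\mid d_i\ge m],\qquad r(m)=-\ln(1-h(m))\in[0,\infty].
\]
The hazard rate is non-decreasing if $h$ is. Fixed lifetimes and geometric lifetimes are both examples.

A period $j$ has three steps. First, if $j\le T$, agent $j$ arrives and the values $v_{i,j}\ge0$ for all $i<j$ are revealed, as in \cite{merged}. Second, the critical agents are announced. Third, the planner may irrevocably match pairs of alive, unmatched agents, collecting $v_{i,j}$ for the pair $\{i,j\}$. The process continues until all lifetimes have ended.

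An \emph{oblivious} adversary fixes all values in advance. An \emph{adaptive} adversary may let the values revealed in period $j$ depend on the announcements made before period $j$. Neither sees the planner's coins or decisions. We assume that the end of a lifetime is announced even for an agent who is already matched. Against an oblivious adversary this assumption is harmless, since the planner can draw the remaining lifetime of a matched agent herself.

Let $\OPT$ be the maximum weight of a matching in the realized graph, whose edges are the pairs $i<j\le i+d_i$. Let $\ALG$ be the value collected by the planner. An algorithm is $c$-competitive if $\E[\ALG]\ge c\,\E[\OPT]$ for every horizon and every adversary of the kind considered.

Following \cite{ABJS}, we call the input \emph{constrained bipartite} if the agents can be divided into sellers and buyers so that $v_{i,j}>0$, with $i<j$, only when $i$ is a seller and $j$ is a buyer.

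A single edge already shows the two difficulties. Suppose that $v_{1,2}>0$ and that agent $2$ becomes critical first. Matching the pair uses up agent $1$, who may stay for long and meet many more valuable partners. Suppose instead that agent $1$ becomes critical first. Matching the pair then uses up agent $2$, who may be needed later in the same way. Section~\ref{sec:examples} turns these two observations into upper bounds.

\section{Main results}

Give every agent a seller copy and a buyer copy. The value of pairing seller $k$ with buyer $l$ is
\[
w_{k,l}=v_{k,l}\ \text{ if } k<l,\qquad w_{k,l}=0\ \text{ otherwise.}
\]
We first describe a procedure that pairs seller copies with buyer copies. On a constrained bipartite input its pairs already form a matching. We then handle arbitrary graphs. We write $B-l$ for $B\setminus\{l\}$ and $Y+k$ for $Y\cup\{k\}$.

\subsection{Algorithm for constrained bipartite graphs}

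Fix $\lambda\in(0,1)$ and let $R=1/\lambda$. Each seller $s$ has \emph{slots} $(s,0),(s,1),(s,2),\dots$, and buyer $l$ is worth $\lambda^iw_{s,l}$ in slot $(s,i)$. For a set $S$ of sellers and a set $B$ of buyers, let $A(S,B)$ be the largest total worth obtainable by placing some buyers of $B$ in distinct slots of sellers in $S$. At most $|B|$ slots of each seller are used, so $A(S,B)$ can be computed in polynomial time.

\medskip
\noindent\textbf{Algorithm 1 (Discounted Ladders).} Start with $S=B=\emptyset$. In period $t$:
\begin{enumerate}
\item If $t\le T$, add $t$ to $B$ and to $S$.
\item Give each critical agent $i$ an independent stamp. The stamp is exponential with rate $r(t-i)$, conditioned to be at most $1$. It is $0$ if the rate is infinite.
\item Process the critical agents $k$ in increasing order of their stamps:
\begin{enumerate}
\item Remove $k$ from $B$, if she is there.
\item Remove $k$ from $S$. For each $l\in B$, compute $\mu_l=A(S,B)-A(S,B-l)$. Find $l$ maximizing $Rw_{k,l}-\mu_l$. If this quantity is positive, pair seller $k$ with buyer $l$ and remove $l$ from $B$.
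\end{enumerate}
\end{enumerate}

The stamps only break ties between agents who become critical in the same period. Let $P$ denote the total value of the pairs formed.

\begin{proposition}\label{prop:pairs}
Suppose that the hazard rate is non-decreasing, and let $\lambda=(3-\sqrt5)/2$. On every input, and against an adaptive adversary, $\E[P]\ge\lambda\,\E[\OPT]$.
\end{proposition}

The proof is in Section~\ref{sec:analysis} and has three ingredients. We define a potential that arrivals never decrease. The departure of a buyer decreases it by at most her contribution to an optimal assignment. The departure of a seller increases it by at least the total contribution of the buyers in her slots. Those buyers are younger than the seller, so they leave no faster than she does.

Every pair has positive value. On a constrained bipartite input, no agent therefore appears in two pairs, and the planner can carry out all of them.

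\begin{corollary}
If the hazard rate is non-decreasing, Discounted Ladders is $(3-\sqrt5)/2$-competitive on constrained bipartite graphs.
\end{corollary}

\subsection{Arbitrary graphs}

In general an agent can appear in one pair as a buyer and in a later pair as a seller. We resolve these conflicts with the coin rule of \cite{ABJS}.

\medskip
\noindent\textbf{Algorithm 2.} Run Algorithm 1, and give the agents bits as follows.
\begin{enumerate}
\item An agent who has no bit when she is processed receives a fresh fair coin.
\item When seller $k$ is paired with buyer $l$, give $l$ the opposite of $k$'s bit. Match agents $k$ and $l$ if and only if $k$'s bit is $1$.
\end{enumerate}
The bits do not affect the run of Algorithm 1. In particular, the seller copy of a matched agent stays in $S$ until her lifetime ends.

\begin{theorem}\label{th:main}
If the hazard rate is non-decreasing, Algorithm 2 with $\lambda=(3-\sqrt5)/2$ is $(3-\sqrt5)/4$-competitive on arbitrary graphs, even against an adaptive adversary.
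\end{theorem}

The guarantee also applies when lifetimes are revealed on arrival, since the algorithm can ignore that information.

\section{Analysis}\label{sec:analysis}

\subsection{Proof of Proposition \ref{prop:pairs}}

We prove a more general statement, which is used in Section~\ref{sec:ext}. Fix $\kappa\ge1$ and assume that
\begin{equation}\label{eq:kappa}
r(m)\le\kappa\,r(m')\quad\text{whenever } m<m'.
\end{equation}
Let $\lambda\in(0,1)$ solve
\begin{equation}\label{eq:lambda}
\lambda+1/\lambda=2+\kappa .
\end{equation}
Then $\lambda<1/2$. We show that $\E[P]\ge\lambda\E[\OPT]$. Proposition~\ref{prop:pairs} is the case $\kappa=1$.

For a set $Z$ of slots, let $\nu(Z,B)$ be the largest worth of an assignment of buyers from $B$ to slots in $Z$. We use the following classical fact: in an assignment problem, opposite sides are complements and members of one side are substitutes.

\begin{lemma}[Shapley \cite{Shapley}]\label{lem:shapley}
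Let $Z\subseteq Z'$ be sets of slots.
\begin{enumerate}
\item[(a)] For $l\in B$, we have $\nu(Z,B)-\nu(Z,B-l)\le\nu(Z',B)-\nu(Z',B-l)$.
\item[(b)] For a set $K$ of slots disjoint from $Z'$, we have $\nu(Z'\cup K,B)-\nu(Z',B)\le\nu(Z\cup K,B)-\nu(Z,B)$.
\end{enumerate}
\end{lemma}

The versions with sets follow from those with single slots by adding one slot at a time. Only finitely many slots matter in our applications.

\paragraph{The potential.}
For $Y\subseteq S$, let $H_{S,B}(Y)$ be the largest worth of an assignment of $B$ to the slots of $S$ in which the top slot $(s,0)$ may be used only if $s\in Y$. Forbidding all top slots multiplies every remaining slot by $\lambda$, so
\begin{equation}\label{eq:self}
H_{S,B}(S)=A(S,B),\qquad H_{S,B}(\emptyset)=\lambda A(S,B).
\end{equation}

Consider the bipartite graph on the copies, in which seller $i$ and buyer $j$ are joined when $i<j\le i+d_i$. At any moment, let $F(Y)$ be the maximum weight of a matching in this graph that uses only buyers who have arrived so far, and only sellers who lie in $Y$ or have already been removed from $S$. Thus $S\setminus Y$ stands for the sellers that the offline solution keeps for later buyers. With $P$ the value of the pairs formed so far, define
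\[
\Phi=R\,P-\max_{Y\subseteq S}\bigl(F(Y)-H_{S,B}(Y)\bigr).
\]
Initially $\Phi=0$. At the end, $S$ is empty and $\Phi=RP-F(\emptyset)$. Moreover $F(\emptyset)\ge\OPT$ at that point, because a matching of agents gives a matching of copies. It therefore suffices to show that the final value of $\Phi$ has non-negative expectation.

\begin{claim}\label{cl:arrival}
An arrival does not decrease $\Phi$.
\end{claim}

\begin{proof}
When buyer $t$ is added, $F(Y)$ becomes the largest of $F(Y)$ and the numbers $w_{k,t}+F(Y-k)$ for $k\in Y$. The new value $H_{S,B+t}(Y)$ is at least $H_{S,B}(Y)$. It is also at least $w_{k,t}+H_{S,B}(Y-k)$ for each $k\in Y$, since $t$ can be placed in slot $(k,0)$. Hence the maximum of $F-H$ does not increase. Seller $t$ has no edges yet, so adding her changes nothing.
\end{proof}

\begin{claim}\label{cl:buyer}
Removing a buyer $l$ from $B$ decreases $\Phi$ by at most $m_l:=A(S,B)-A(S,B-l)$.
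\end{claim}

\begin{proof}
The function $F$ is unchanged. By Lemma~\ref{lem:shapley}(a), each $H_{S,B}(Y)$ falls by at most $m_l$.
\end{proof}

In the next two claims, $(S,B)$ is the state just before step 3(b) is applied to seller $k$. Put $S'=S-k$ and
\[
\mu_l=A(S',B)-A(S',B-l),\qquad V=A(S,B)-A(S',B),\qquad G=\max\Bigl\{0,\ \max_{l\in B}\,(Rw_{k,l}-\mu_l)\Bigr\}.
\]
Lemma~\ref{lem:shapley}(a) gives $\mu_l\le m_l$ for every $l\in B$.

\begin{claim}\label{cl:seller}
Step 3(b) changes $\Phi$ by at least $(1-\lambda)G-\lambda V$.
\end{claim}

\begin{proof}
Let $l$ be the chosen buyer. If there is none, read $w_{k,l}=\mu_l=0$ and $B-l=B$. In both cases $Rw_{k,l}-\mu_l=G$.

For $Y\subseteq S'$, the new value of $F(Y)$ is the old value of $F(Y+k)$. So the maximum of $F-H$ increases by at most the largest value, over $Y\subseteq S'$, of
\[
\bigl[H_{S,B}(Y+k)-H_{S',B}(Y)\bigr]+\bigl[H_{S',B}(Y)-H_{S',B-l}(Y)\bigr].
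\]
The second bracket is at most $\mu_l$ by Lemma~\ref{lem:shapley}(a). The first bracket is the gain from adding all slots of $k$. By Lemma~\ref{lem:shapley}(b) it is largest for $Y=\emptyset$, where it equals $H_{S,B}(\{k\})-\lambda A(S',B)$.

To evaluate $H_{S,B}(\{k\})$, distinguish cases according to who occupies slot $(k,0)$, and apply \eqref{eq:self} to the other slots:
\begin{align*}
H_{S,B}(\{k\})&=\max\Bigl\{\lambda A(S,B),\ \max_{j\in B}\bigl(w_{k,j}+\lambda A(S,B-j)\bigr)\Bigr\}\\
&=\lambda A(S,B)+\lambda\max\Bigl\{0,\ \max_{j\in B}\,(Rw_{k,j}-m_j)\Bigr\}\ \le\ \lambda A(S,B)+\lambda G .
\end{align*}
The first bracket is therefore at most $\lambda V+\lambda G$. Since $P$ grows by $w_{k,l}$, the change in $\Phi$ is at least $Rw_{k,l}-\mu_l-\lambda G-\lambda V$, as claimed.
\end{proof}

A \emph{ladder} for $k$ is a list $J=(j_0,\dots,j_{n-1})$ of distinct buyers in $B$ whose values $x_i=w_{k,j_i}$ are non-increasing. We allow $n=0$ and put $x_n=0$. Its worth is $L=\sum_{i<n}\lambda^ix_i$. If $j_i$ is deleted and the buyers after her move up one slot, the worth falls by
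\[
D_{j_i}=\sum_{p=i}^{n-1}\lambda^p(x_p-x_{p+1}).
\]
The next claim allows the ladder to be suboptimal. This is needed because the two copies of an agent leave at the same moment.

\begin{claim}\label{cl:ladder}
Let $J$ be any ladder for $k$, and let $e=A(S,B)-L-A(S',B\setminus J)\ge0$. Then
\[
(1-\lambda)G-\lambda V\ \ge\ \kappa\sum_{j\in J}D_j-e .
\]
\end{claim}

\begin{proof}
If $n=0$, then $V=e$ and the claim follows from $G\ge0$. Suppose that $n\ge1$, and write $\mu=\mu_{j_0}$ and $D=D_{j_0}$. We have
\[
V+\mu=A(S,B)-A(S',B-j_0)\le A(S,B)-A(S',B\setminus J)=L+e .
\]
Also $A(S,B-j_0)\ge L-D+A(S',B\setminus J)$, which gives $\mu\le m_{j_0}\le D+e$. Using $G\ge Rx_0-\mu$ and $\lambda<1/2$, we obtain
\begin{align*}
(1-\lambda)G-\lambda V&\ge(R-1)x_0-(1-2\lambda)\mu-\lambda(V+\mu)\\
&\ge(R-1)x_0-(1-2\lambda)D-\lambda L-e .
\end{align*}
It remains to prove that
\begin{equation}\label{eq:levels}
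(1-2\lambda)D+\lambda L+\kappa\sum_{j\in J}D_j\le(R-1)x_0 .
\end{equation}

Let $\Delta_p=x_p-x_{p+1}\ge0$. Then $x_0=\sum_p\Delta_p$, and the left side of \eqref{eq:levels} equals $\sum_pc_p\Delta_p$, where
\[
c_p=(1-2\lambda)\lambda^p+\lambda(1+\lambda+\dots+\lambda^p)+\kappa(p+1)\lambda^p .
\]
By \eqref{eq:lambda}, $c_0=1-\lambda+\kappa=R-1$. Furthermore,
\[
c_p-c_{p+1}=\lambda^p\Bigl[(1-3\lambda+\lambda^2)+\kappa\bigl(p+1-(p+2)\lambda\bigr)\Bigr]\ge0,
\]
because $1-3\lambda+\lambda^2=\lambda(\kappa-1)\ge0$ and $\lambda<1/2$. Hence $c_p\le R-1$ for all $p$, which proves \eqref{eq:levels}.
\end{proof}

Now let $(S,B)$ be any state between the processing of two agents. Note that $B\subseteq S$. Fix an optimal assignment for $A(S,B)$ that uses only pairs of positive value. By optimality, the buyers assigned to a seller fill her first slots in non-increasing order of value, so they form a ladder. For an assigned buyer $l$, let $s(l)$ be her seller and let $D_l$ be as above. Put $D_l=0$ for all other agents. Let $Q_k$ be the sum of $D_l$ over the ladder of seller $k$.

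\begin{claim}\label{cl:agent}
Processing an agent $k\in S$ in this state changes $\Phi$ by at least $\kappa Q_k-D_k$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:buyer}, step 3(a) costs at most $m_k=A(S,B)-A(S,B-k)$, which is zero if $k\notin B$.

Let $J$ be the ladder of seller $k$, and let $L$ be its worth. It does not contain buyer $k$, since $w_{k,k}=0$. Delete buyer $k$ from the assignment and move up the buyers after her. The result has worth $A(S,B)-D_k$, and it still gives $J$ to seller $k$. Hence
\[
L+A\bigl(S-k,(B-k)\setminus J\bigr)\ge A(S,B)-D_k .
\]
In the state $(S,B-k)$, the ladder $J$ therefore has
\[
e\le A(S,B-k)-A(S,B)+D_k=D_k-m_k .
\]
By Claims~\ref{cl:seller} and \ref{cl:ladder}, step 3(b) changes $\Phi$ by at least $\kappa Q_k-(D_k-m_k)$. Adding the two steps proves the claim.
\end{proof}

\paragraph{Completing the proof.}
Consider period $t$, and condition on everything up to and including its arrival. Each agent $i\in S$ becomes critical independently with probability $1-e^{-r_i}$, where $r_i=r(t-i)$. Steps 2 and 3 thus have the following equivalent description. Each agent carries an independent exponential clock of rate $r_i$. The clocks run for one unit of time, and an agent is processed when her clock rings.

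An agent $k$ with $r_k=\infty$ has reached the largest possible age, so she is the oldest agent in $S$. Her buyer copy has no positive value with any seller in $S$, and hence $D_k=0$. She is processed first, and by Claim~\ref{cl:agent} this does not decrease $\Phi$.

All other rates are finite, so the rest of the period is a finite continuous-time Markov chain. By Claim~\ref{cl:agent}, the drift of $\Phi$ in any state is at least
\[
\sum_{k\in S}r_k(\kappa Q_k-D_k)=\sum_{l\text{ assigned}}D_l\,\bigl(\kappa\,r_{s(l)}-r_l\bigr).
\]
An assigned buyer $l$ has $w_{s(l),l}>0$, so $s(l)$ is older than $l$. By \eqref{eq:kappa}, every term of the last sum is non-negative.

Together with Claim~\ref{cl:arrival}, this shows that $\E[\Phi]$ does not decrease from one period to the next. A fixed adversary produces only finitely many different arrays of values, so $\Phi$ is bounded. It is almost surely constant from some period on. Its final value therefore has non-negative expectation, and $R\,\E[P]\ge\E[\OPT]$. \hfill$\square$

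\subsection{Proof of Theorem \ref{th:main}}

The buyer copy of an agent is paired at most once, and only before the agent is processed. Each agent therefore receives exactly one bit. An agent is matched as a seller only if her bit is $1$, and as a buyer only if her bit is $0$. Both agents of a pair are alive when it is formed. Hence Algorithm 2 produces a valid matching.

The input and the run of Algorithm 1 are independent of the coins. Given both, every bit is a fresh fair coin or its complement. Each pair is thus carried out with probability $1/2$, and $\E[\ALG]=\E[P]/2$. The theorem follows from Proposition~\ref{prop:pairs}. \hfill$\square$

\section{Extensions: other hazard rates}\label{sec:ext}

If young agents leave faster than old ones, a seller is less likely to find her buyers still in the market. The parameter $\kappa$ of \eqref{eq:kappa} measures this effect.

\begin{theorem}\label{th:kappa}
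Let $\kappa\ge1$.
\begin{enumerate}
\item[(a)] If $\mathcal D$ satisfies \eqref{eq:kappa} and $\lambda$ solves \eqref{eq:lambda}, then Algorithm 1 is $1/(\kappa+2)$-competitive on constrained bipartite graphs, and Algorithm 2 is $1/(2\kappa+4)$-competitive on arbitrary graphs.
\item[(b)] For every $\eta>0$, there is a distribution satisfying \eqref{eq:kappa} for which no algorithm is $(1/(\kappa+1)+\eta)$-competitive, even on constrained bipartite graphs with an oblivious adversary.
\end{enumerate}
\end{theorem}

Part (a) follows from Section~\ref{sec:analysis}, since $\lambda=1/(2+\kappa-\lambda)>1/(\kappa+2)$. Part (b) is proved at the end of the next section. On constrained bipartite graphs, Discounted Ladders is thus optimal for this class of distributions up to the factor $(\kappa+2)/(\kappa+1)$.

\section{Examples}\label{sec:examples}

This section proves the upper bounds. Lifetimes are \emph{geometric with parameter $\delta$} if $h(m)=\delta$ for all $m$.

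\begin{theorem}\label{th:upper}
For every $\eta>0$ and all sufficiently small $\delta>0$, the following holds for geometric lifetimes with parameter $\delta$.
\begin{enumerate}
\item[(a)] No algorithm is $\bigl(\frac1{2+2\ln2}+\eta\bigr)$-competitive against an oblivious adversary.
\item[(b)] No algorithm is $\bigl(\frac14+\eta\bigr)$-competitive against an adaptive adversary.
\end{enumerate}
\end{theorem}

\subsection*{Rounds}

Fix a $c$-competitive algorithm. We may assume that $c\le1/2$. Fix a small $\epsilon>0$, and put
\[
N=\lceil1/\epsilon\rceil,\qquad n_0=\bigl\lceil2\epsilon^{-2}(2/\epsilon)^{N^2}\bigr\rceil,\qquad q=1-\delta .
\]
Let $M$ be the least integer with $q^M\le\epsilon$. We take $\delta$ sufficiently small in terms of $\epsilon$. In particular $q^M\ge\epsilon/2$, $n_0\le M$, $n_0\delta\le\epsilon$ and $n_0M\delta^2\le\epsilon$. The notation $O(\epsilon)$ hides absolute constants. All instances have the same horizon $T=n_0+(N^2+N)M$, and every value that is not mentioned is zero.

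For an agent $k$ and a period $t>k$, define her \emph{availability}
\[
a_k(t)=\P[\,k\text{ is unmatched at the start of period }t\mid k\text{ is alive in period }t\,].
\]
It depends only on the values revealed before period $t$. Given that $k$ is alive in period $t$, her remaining lifetime is independent of everything that happened earlier. The probability is therefore unchanged if we condition on her being alive, or critical, in any period $t'\ge t$. In particular, $a_k(t)$ is non-increasing in $t$.

For a set $K$ of agents who arrived before period $t$, let $a_K(t)$ be the average of the $a_k(t)$ with weights proportional to $q^{-k}$. This is the expected number of alive and unmatched members of $K$, divided by the expected number of alive members.

A \emph{round} of size $n\le n_0$ on $K$ occupies the periods $t,\dots,t+M-1$. Each agent of $J=\{t,\dots,t+n-1\}$ has the same value $W$ with every member of $K$. Let $u$ be the expected number of members of $K$ alive in period $t$. We choose $W>0$ so large that $T$ times the largest earlier value is at most $\epsilon uW$.

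Call the round \emph{quiet} if $a_K(t)-a_K(t+M)\le\epsilon$. If we run consecutive rounds on the same set $K$, then one of the first $N$ is quiet. Whether a round is quiet is determined by the algorithm and the values, so an oblivious adversary can use this information.

\begin{claim}\label{cl:round}
Consider a quiet round, and the instance in which no positive value is revealed after it. For $0\le m<M$, let $z_m$ be the expected number of matches between $K$ and $J$ that are made in period $t+m$ while the member of $K$ is critical. Then
\[
\E[\ALG]\le W\Bigl(\sum_{m<M}z_m+3\epsilon u\Bigr),\qquad z_m\le u\,a_K(t)\,\delta q^m .
\]
If $n=1$, then $z_m\le u\,a_K(t)\,\delta q^{2m}$.
\end{claim}

\begin{proof}
The earlier values contribute at most $\epsilon uW$. A match between $K$ and $J$ after the round needs a member of $K$ who is alive in period $t+M$. The expected number of such members is $uq^M\le\epsilon u$.

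The probability that $k\in K$ is matched in period $t+m$ without being critical is
\[
\P[k\text{ is alive in period }t+m+1]\cdot\bigl(a_k(t+m)-a_k(t+m+1)\bigr).
\]
Summing over $k\in K$ and $m<M$ gives at most $u\,(a_K(t)-a_K(t+M))\le\epsilon u$. This proves the first inequality.

A match counted by $z_m$ needs a member of $K$ who is unmatched at the start of period $t$ and critical in period $t+m$. This gives the bound on $z_m$. If $n=1$, agent $t$ must also be alive in period $t+m$. That event has probability $q^m$ and is independent of the other two.
\end{proof}

\begin{claim}\label{cl:single}
For every instance revealed before a period $t\le T-NM+1$, and every agent $k<t$, we have $a_k(t)\ge2c-O(\epsilon)$.
\end{claim}

\begin{proof}
Starting in period $t$, run rounds of size one on $\{k\}$, and stop after the first quiet one. For that round $\E[\OPT]\ge uW$. Availability does not increase, so Claim~\ref{cl:round} gives
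\[
c\le a_k(t)\sum_{m\ge0}\delta q^{2m}+3\epsilon=\frac{a_k(t)}{1+q}+3\epsilon .\qedhere
\]
\end{proof}

Thus the algorithm must keep every agent available with probability about $2c$. We now force it to use agents up.

\subsection*{Upper bound for an oblivious adversary}

\begin{claim}\label{cl:dense}
In a quiet round with $u\ge\epsilon^{-2}$ and size $n=\lceil u\rceil$,
\[
a_J(t+M)\le1-2c+(1-\ln2)\,a_K(t)+O(\epsilon).
\]
\end{claim}

\begin{proof}
Let $X$ be the number of members of $K$ alive in period $t+n-1$. They are adjacent to all of $J$, so $\OPT\ge W\min(n,X)$. The variable $X$ has mean $uq^{n-1}\le n$ and variance at most $u$. Hence
\[
\E[\min(n,X)]\ge uq^{n-1}-\sqrt u\ge u\,(1-O(\epsilon)).
\]
By Claim~\ref{cl:round},
\begin{equation}\label{eq:gain}
c\le\frac1u\sum_{m<M}z_m+O(\epsilon).
\end{equation}

Next we bound the availability of $J$. Among the matches counted by $z_m$, those in which the member of $J$ is also critical have expected number at most $u\delta q^m\cdot n\delta$. In each of the others, the member of $J$ is still alive in period $t+M$ with probability at least $q^{M-m}$, independently of the match. The expected number of matched members of $J$ alive in period $t+M$ is therefore at least
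\[
q^M\Bigl(\sum_{m<M}z_mq^{-m}-unM\delta^2\Bigr).
\]
The expected number of all members of $J$ alive in that period is at most $nq^{M-n}$. It follows that
\begin{equation}\label{eq:load}
\frac1u\sum_{m<M}z_mq^{-m}\le1-a_J(t+M)+O(\epsilon).
\end{equation}

Finally, the bound on $z_m$ in Claim~\ref{cl:round} gives
\[
z_m=\tfrac12z_mq^{-m}+z_mq^{-m}\bigl(q^m-\tfrac12\bigr)\le\tfrac12z_mq^{-m}+u\,a_K(t)\,\delta\bigl(q^m-\tfrac12\bigr)^+ .
\]
As $\delta\to0$, the sum $\sum_m\delta(q^m-\frac12)^+$ tends to $\int_0^{\ln2}(e^{-x}-\frac12)\,dx=\frac12(1-\ln2)$. Sum the last inequality over $m$, and apply \eqref{eq:gain} and \eqref{eq:load}. This yields
\[
2c\le1-a_J(t+M)+(1-\ln2)\,a_K(t)+O(\epsilon).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}(a)]
Let $K_0=\{1,\dots,n_0\}$ and $t_0=n_0+1$. For $i=0,\dots,N-1$, run rounds of size $\lceil u\rceil$ on $K_i$, starting in period $t_i$, until the first quiet one. Let $K_{i+1}$ be the set $J$ of that round, and let $t_{i+1}$ be the period following it.

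There are at most $N^2$ rounds. In the first, $u\ge n_0/2$. From each round to the next, $u$ is multiplied by at least $q^M\ge\epsilon/2$, also when the set changes. By the choice of $n_0$, we always have $\epsilon^{-2}\le u\le n_0$.

Write $\alpha_i=a_{K_i}(t_i)$. Claim~\ref{cl:dense} and the monotonicity of availability give
\[
\alpha_{i+1}\le1-2c+(1-\ln2)\,\alpha_i+O(\epsilon).
\]
Since $\alpha_0\le1$ and $(1-\ln 2)^N=O(\epsilon)$, we obtain $\alpha_N\le(1-2c)/\ln2+O(\epsilon)$. Some $k\in K_N$ has $a_k(t_N)\le\alpha_N$. Claim~\ref{cl:single} then yields
\[
2c\le\frac{1-2c}{\ln2}+O(\epsilon),
\]
which is $c\le1/(2+2\ln2)+O(\epsilon)$.
\end{proof}

\subsection*{Upper bound for an adaptive adversary}

\begin{proof}[Proof of Theorem \ref{th:upper}(b)]
Run rounds of size one on $\{1\}$ until the first quiet one. Say it starts in period $j$, so that $J=\{j\}$. For $m<M$, let $y_m$ be the probability that agents $1$ and $j$ are matched in period $j+m$, given that agent $1$ is critical in that period and agent $j$ is alive and not critical. Then $z_m\le u\,\delta q^{2m}(y_m+\delta)$.

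Stopping after this round gives $\E[\OPT]\ge uW$. By Claim~\ref{cl:round},
\[
c\le\frac{\max_my_m+\delta}{1+q}+3\epsilon .
\]
Fix $m$ with $y_m\ge2c-O(\epsilon)$. Let $\mathcal E$ be the event that agent $1$ is critical in period $j+m$. Conditional on $\mathcal E$, the availability of $j$ in period $j+M$ is at most $1-y_m$.

By period $j+M$ the adversary knows whether $\mathcal E$ has occurred. If it has not, she reveals only zeros. If it has, she continues with rounds of size one on $\{j\}$. She makes each new $W$ larger by the factor $1/\P[\mathcal E]$, so that earlier values remain negligible. Claims~\ref{cl:round} and \ref{cl:single} then hold with all probabilities conditioned on $\mathcal E$. We conclude that $2c-O(\epsilon)\le1-y_m$, and hence $c\le1/4+O(\epsilon)$.
\end{proof}

\subsection*{Comparison with fixed deadlines}

Farhadi and Hajiaghayi \cite{FH} give a randomized $0.6$-competitive algorithm for edge-weighted online bipartite matching with free disposal, on inputs fixed in advance. In that problem each arriving buyer is assigned to at most one seller, and each seller keeps her most valuable buyer.

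\begin{corollary}\label{cor:sep}
Against an oblivious adversary, the optimal ratio for geometric lifetimes with small enough parameter is strictly smaller than the optimal ratio for any fixed lifetime.
\end{corollary}

\begin{proof}
With a fixed lifetime, run the algorithm of \cite{FH} on the copies. When a seller becomes critical, pair her with the buyer she has kept. That buyer is younger and so is still alive. The coin rule of Algorithm 2 carries out each pair with probability $1/2$. This gives the ratio $0.3$, which exceeds $1/(2+2\ln2)$.
\end{proof}

\subsection*{Decreasing hazard rates}

\begin{proof}[Proof of Theorem \ref{th:kappa}(b)]
Let $h(m)=1-q^\kappa$ for $m<M$, and $h(m)=\delta$ for $m\ge M$. This distribution satisfies \eqref{eq:kappa}. Starting in period $M+1$, run rounds of size one on $\{1\}$, and stop after the first quiet one. The instance is constrained bipartite.

Throughout these rounds the remaining lifetime of agent $1$ is geometric with parameter $\delta$, so the proof of Claim~\ref{cl:round} applies. The only change is that the newcomer is alive $m<M$ periods later with probability $q^{\kappa m}$. Hence $z_m\le u\,\delta q^{(1+\kappa)m}$, and
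\[
c\le\frac{\delta}{1-q^{1+\kappa}}+3\epsilon .
\]
The fraction tends to $1/(\kappa+1)$ as $\delta\to0$.
\end{proof}

\section{Conclusion}

For lifetimes with non-decreasing hazard rate, the best ratio that can be guaranteed lies between $0.1909$ and $0.2954$. Against an adaptive adversary it is at most $1/4$. The algorithm behind the lower bound keeps no prices and no tentative matching. It only re-solves an assignment problem in which spare buyers have geometrically decreasing worth.

The exact ratio remains open against both adversaries, and we have not improved the ratio for fixed deadlines. Two places in our argument may leave room. The potential allows the adversary to choose the set $Y$ afresh after every departure, which is more than an oblivious adversary can do. The coin rule also discards half of the pairs on every input, even when few agents appear in two of them.

\end{document}
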